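\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\charr}{char}
\DeclareMathOperator{\maxspec}{MaxSpec}

\begin{document}

\title[Traces and Poisson orders]
{A short proof of the compatibility of traces with Poisson orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

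\begin{abstract}
Brown and Yakimov proved that regular and reduced traces commute with
derivations, and therefore turn Poisson orders into Poisson trace orders.
We give a short proof, valid in every characteristic. The commutator of a
derivation with a trace is again a trace. On a matrix algebra it is thus a
multiple of the matrix trace, and evaluation at one element shows that the
multiple is zero. For the reduced trace, this removes from the proof the
separable splitting field, the extensions of the derivation and the
Skolem--Noether theorem. Short proofs of the base change theorem and of the
Poisson property of discriminant ideals are included.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Traces and derivations}
Let $R$ be an algebra which is module finite over a central subalgebra $C$.
Two structures are commonly used to study its representations. One is a
trace map $\tr : R \to C$, usually the regular trace $\tr_{\reg}$ or the
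reduced trace $\tr_{\red}$. The other is a Poisson order structure
\cite{BG}, which lifts the Hamiltonian derivations $\{c,-\}$ of a Poisson
bracket on $C$ to derivations $\partial_c$ of $R$. Brown and Yakimov
\cite{BY} call $(R,C,\partial,\tr)$ a \emph{Poisson trace order} if $\tr$
commutes with every $\partial_c$. Their main theorem says that this is
automatic for $\tr_{\reg}$ and $\tr_{\red}$, because these traces commute
with all derivations preserving $C$. The earlier proofs go as follows.
\smallskip

(1) For the {\em regular trace}, Nguyen, Trampel and Yakimov
\cite[Proposition 2.2]{NTY} used the automorphism $1+t\delta$ of
$R[t]/(t^2)$ attached to a derivation $\delta$, and remarked without proof
that the result extends to orders in central simple algebras. A computation
in a basis is given in \cite[Theorem 2.12]{BY}. Both proofs are short.
\smallskip

(2) The {\em reduced trace} takes more work. If the characteristic does not
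divide the PI degree $n$, one can pass to the ring of fractions and use
$\tr_{\reg} = n \tr_{\red}$; compare the treatment of symbol algebras by
Gupta, Kaur and Singh \cite[Proposition 3.3]{GKS}. Otherwise this identity
reads $0=0$. The general proof in \cite[Theorem 3.2]{BY} extends $\delta$ to
the ring of fractions, chooses a separable splitting field, extends
$\delta$ to that field and to the matrix algebra over it, and then applies
the Skolem--Noether theorem to write the result as an entrywise derivation
plus an inner one. The dual number argument of (1) can be adapted too, but
it then rests on the construction and functoriality of the reduced trace of
Azumaya algebras over nonreduced rings.

\subsection{Statements of main results}
We give a direct proof of the theorem of Brown and Yakimov in its strong
form, for arbitrary derivations \cite[Theorems A, 2.12 and 3.2]{BY}.
\medskip

\noindent
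{\bf Theorem A.} {\em Let $R$ be an algebra which is module finite over a
central subalgebra $C$. Suppose that either
\begin{enumerate}
\item $R$ is free over $C$ and $\tr = \tr_{\reg}$, or
\item $R$ is prime, $C = \ZZ(R)$ is normal and $\tr = \tr_{\red}$.
\end{enumerate}
Then $\tr \circ \delta = \delta \circ \tr$ for all $\delta \in \Der_\kk(R)$
with $\delta(C) \subseteq C$. In particular, $(R,C,\partial,\tr)$ is a
Poisson trace order for every Poisson order structure $\partial$ on
$(R,C)$.}
\medskip

Primeness in (2) is the standing assumption of \cite[Section 3]{BY}, under
which the reduced trace is defined.

The idea is to extend scalars in the {\em defect}
\[
\Delta := \delta \circ \tr - \tr \circ \delta
\]
instead of in $\delta$. A derivation need not extend along an inseparable
field extension. The defect is $C$-linear, so it extends along any
extension of $C$. It also kills commutators, which forces
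$\Delta = \lambda \tr$ for a scalar $\lambda$. To see that $\lambda = 0$, we
evaluate at one element:
\begin{enumerate}
\item a matrix unit $E_{11} \in \End_C(R)$, for the regular trace;
\item $1$ in characteristic $0$ and a $p$-th power in characteristic $p$,
for the reduced trace.
\end{enumerate}
The simplification is in part (2), whose proof now needs no structure
theory beyond the definition of $\tr_{\red}$. Part (1) was already easy; we
derive it from the same two lemmas.

The ingredients are classical. Derivations preserve the span of
commutators, and traces on a matrix algebra are proportional (see, e.g.,
the proof of \cite[Lemma 2.9]{As}). Working with $p$-th powers modulo
commutators is a device familiar from Brauer's count of modular irreducible
representations. We do not know of an earlier proof of Theorem A that
combines them in this way.

For completeness we also prove the other two general theorems of \cite{BY}.
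The first is obtained from Theorem A(1) just as it is there.
\medskip

\noindent
{\bf Theorem B.} {\em Let $(R,C,\partial,\tr)$ be a Poisson trace order,
where $C$ is a domain which is module finite over a normal Poisson
subalgebra $A$. Let $\tr_{C/A} : C \to A$ be the restriction of the trace of
the extension of fraction fields. Then
$(R,A,\partial|_A,\tr_{C/A} \circ \tr)$ is a Poisson trace order.}
\medskip

\noindent
{\bf Theorem C.} {\em For every Poisson trace order $(R,C,\partial,\tr)$ and
every $\ell \geq 1$, the modified discriminant ideal $MD_\ell(R/C,\tr)$ and
the discriminant ideal $D_\ell(R/C,\tr)$ are Poisson ideals of $C$. Hence
their zero sets in $\maxspec C$ are unions of symplectic cores.}
\medskip

In \cite{BY}, the Poisson property is proved for $MD_\ell$ and left
undecided for $D_\ell$. The zero set of $D_\ell$ is treated there for
maximal orders and Cayley--Hamilton algebras, using the representation
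theoretic results of \cite{BY0}. A polarization identity replaces those
results and removes the extra hypotheses. We claim no priority for the
statement: for traces commuting with all derivations that preserve $C$, it
is asserted already in \cite[\S 3.6]{NTY}.

\subsection{Organization of the paper and notation}
Section \ref{2} gives the definitions, the two lemmas and the proof of
Theorem A(1). Theorem A(2) is proved in Section \ref{3}, and Theorems B and
C in Section \ref{4}.
\medskip

\noindent
{\bf Notation:} All algebras are nonzero unital algebras over a commutative
ring $\kk$, and derivations and Poisson brackets are $\kk$-linear. We write
$\ZZ(R)$ for the center of $R$, $E_{ij}$ for matrix units and $\Tr$ for the
matrix trace.

\section{Poisson trace orders and the defect of a derivation}
\label{2}
This section establishes the two lemmas on which Theorem A rests and
applies them to the regular trace.

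\subsection{Definitions}
Let $C$ be a central subalgebra of an algebra $R$. A \emph{trace map} is a
$C$-linear map $\tr : R \to C$ with $\tr(xy) = \tr(yx)$ for all
$x,y \in R$.

\begin{definition}[\cite{BG,BY}]
Suppose that $R$ is module finite over $C$ and that $C$ is a Poisson
algebra. A \emph{Poisson order} $(R,C,\partial)$ is given by a $\kk$-linear
map $\partial : C \to \Der_\kk(R)$ with $\partial_c|_C = \{c,-\}$ for all
$c \in C$. Together with a trace map $\tr : R \to C$ that commutes with all
$\partial_c$, it is a \emph{Poisson trace order}.
\end{definition}

\subsection{The defect is a trace}
\begin{lemma}
\label{defect}
Let $\tr : R \to C$ be a trace map and $\delta$ a derivation of $R$ with
$\delta(C) \subseteq C$. Then the defect
$\Delta := \delta \circ \tr - \tr \circ \delta$ is a trace map $R \to C$.
Moreover,
\begin{equation}
\label{power}
\tr\big(\delta(x^m)\big) = m \tr\big(x^{m-1}\delta(x)\big),
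\quad \forall x \in R, \; m \geq 1.
\end{equation}
\end{lemma}
\begin{proof}
The map $\Delta$ is additive, and for $c \in C$,
\[
\Delta(cx) = \delta(c)\tr(x) + c\,\delta(\tr(x))
- \tr\big(\delta(c)x + c\,\delta(x)\big) = c\,\Delta(x).
\]
Since $\delta[x,y] = [\delta(x),y] + [x,\delta(y)]$, both terms of $\Delta$
vanish on commutators. Finally, each of the $m$ summands
$x^i\delta(x)x^{m-1-i}$ of $\delta(x^m)$ has trace
$\tr(x^{m-1}\delta(x))$.
\end{proof}

\begin{lemma}
\label{matrix}
For a commutative ring $F$, every trace map $\tau : M_n(F) \to F$ equals
$\tau(E_{11})\Tr$.
\end{lemma}
\begin{proof}
We have $\tau(E_{ij}) = \tau(E_{i1}E_{1j}) = \tau(E_{1j}E_{i1})$. This is
$\tau(E_{11})$ if $i=j$ and $0$ otherwise.
\end{proof}

\subsection{The regular trace}
Let $R$ be free of finite rank $n$ over $C$. Identify $\End_C(R)$ with
$M_n(C)$ by means of a basis, and let $L_r \in \End_C(R)$ be left
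multiplication by $r \in R$. The \emph{regular trace} is
$\tr_{\reg}(r) := \Tr(L_r)$. The next theorem is Theorem A(1); the
assertion about Poisson orders is the case $\delta = \partial_c$.

\begin{theorem}
\label{regular}
The regular trace commutes with every derivation $\delta$ of $R$ such that
$\delta(C) \subseteq C$.
\end{theorem}
\begin{proof}
For $T \in \End_C(R)$ set $D(T) := \delta \circ T - T \circ \delta$. This
map is $C$-linear, because the two terms $\delta(c)T(x)$ in $D(T)(cx)$
cancel. So $D$ is a derivation of $M_n(C)$, and $D(L_r) = L_{\delta(r)}$ by
the Leibniz rule. In particular, $D$ restricts to $\delta$ on the scalar
matrices.

By Lemmas \ref{defect} and \ref{matrix}, the defect
$\Delta = \delta \circ \Tr - \Tr \circ D$ equals $\Delta(e)\Tr$, where
$e := E_{11}$. Put $t := \Tr(eD(e))$. As $e = e^2 = e^3$, equation
\eqref{power} gives $\Tr(D(e)) = 2t = 3t$. Hence $t=0$ and
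$\Delta(e) = \delta(1) - 2t = 0$. Thus $\Delta = 0$, and evaluating at
$L_r$ gives $\delta(\tr_{\reg}(r)) = \tr_{\reg}(\delta(r))$.
\end{proof}

\section{Poisson trace orders from reduced traces}
\label{3}
We now apply the same lemmas to the reduced trace.

\subsection{The reduced trace}
Let $R$ be a prime PI algebra with center $C$. Let $Q$ be the fraction
field of $C$ and $F$ an algebraic closure of $Q$. By Posner's theorem
\cite[\S I.13.3]{BGo}, $R \otimes_C Q$ is a finite dimensional central
simple $Q$-algebra, so there is an isomorphism of $F$-algebras
\[
R \otimes_C F \cong M_n(F).
\]
The \emph{reduced trace} is $\tr_{\red}(r) := \Tr(r \otimes 1)$. It takes
values in $Q$ and does not depend on the splitting \cite[\S 9a]{Re}.

Under the hypotheses of Theorem A(2) it takes values in $C$. Indeed, $r$ is
then integral over $C$, hence so are the eigenvalues of $r \otimes 1$ and
their sum, and $C$ is integrally closed in $Q$.

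\subsection{Compatibility with derivations}
Every derivation $\delta$ of $R$ preserves $C$, since
$[\delta(c),r] = \delta[c,r] - [c,\delta(r)] = 0$ for $c \in C$ and
$r \in R$. Theorem A(2) is therefore contained in the following result.

\begin{theorem}
\label{reduced}
Let $R$ be a prime PI algebra with center $C$ such that
$\tr_{\red}(R) \subseteq C$. Then $\tr_{\red}$ commutes with every
derivation $\delta$ of $R$.
\end{theorem}
\begin{proof}
Write $\tr = \tr_{\red}$. By Lemma \ref{defect}, the defect
$\Delta : R \to C$ is a trace map. So $r \otimes f \mapsto \Delta(r)f$ is a
well defined trace map from $R \otimes_C F \cong M_n(F)$ to $F$. By Lemma
\ref{matrix},
\[
\Delta = \lambda \tr \quad \text{for some } \lambda \in F.
\]
It suffices to find $x \in R$ with $\tr(x) \neq 0$ and $\Delta(x) = 0$.

If $\charr F = 0$, take $x = 1$: we have $\tr(1) = n$ and
$\delta(n) = \delta(1) = 0$.

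If $\charr F = p > 0$, choose $r \in R$ with $\tr(r) \neq 0$, which is
possible because $R \otimes 1$ spans $M_n(F)$. Take $x = r^p$. If
$\mu_1, \ldots, \mu_n$ are the eigenvalues of $r \otimes 1$, then
$\tr(x) = \sum_i \mu_i^p = \tr(r)^p \neq 0$. By \eqref{power},
\[
\Delta(x) = p \tr(r)^{p-1}\delta(\tr(r))
- p \tr\big(r^{p-1}\delta(r)\big) = 0. \qedhere
\]
\end{proof}

\begin{remark}
The hypothesis $\tr_{\red}(R) \subseteq C$ serves only to make
$\delta \circ \tr_{\red}$ meaningful. For an arbitrary prime PI algebra,
extend $\delta$ to $R \otimes_C Q$ by the quotient rule and apply Theorem
\ref{reduced} to that algebra. This gives
$\tr_{\red} \circ \delta = \delta \circ \tr_{\red}$ as maps $R \to Q$, with
no finiteness or normality assumption.
\end{remark}

\section{Base change and discriminant ideals}
\label{4}
This section contains the proofs of Theorems B and C.

\subsection{Base change}
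We follow \cite[Section 4]{BY}.

\begin{proof}[Proof of Theorem B]
Let $K \subseteq L$ be the fraction fields of $A \subseteq C$. The
extension $L/K$ is finite, and its regular trace maps $C$ into $A$ because
$C$ is integral over the normal domain $A$. For $a \in A$, the derivation
$\partial_a|_C = \{a,-\}$ extends to a derivation of $L$ preserving $K$. By
Theorem \ref{regular}, it commutes with $\tr_{C/A}$. Since $\partial_a$
commutes with $\tr$, it commutes with the trace map
$\tr_{C/A} \circ \tr$. Finally, $R$ is module finite over $A$, so
$(R,A,\partial|_A)$ is a Poisson order.
\end{proof}

\subsection{Discriminant ideals}
For a trace map $\tr : R \to C$ and tuples $r, s \in R^\ell$, put
\[
d(r,s) := \det\big(\tr(r_i s_j)\big)_{i,j=1}^\ell .
\]
The ideal $MD_\ell(R/C,\tr)$ of $C$ is generated by all $d(r,s)$
\cite{CPWZ}, and the ideal $D_\ell(R/C,\tr)$ by all $d(r,r)$ \cite{Re}.
Theorem C will follow from a statement about a single derivation.

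\begin{proposition}
\label{stable}
If a derivation $\delta$ of $R$ preserves $C$ and commutes with $\tr$, then
it preserves $MD_\ell(R/C,\tr)$ and $D_\ell(R/C,\tr)$.
\end{proposition}
\begin{proof}
It is enough to check that $\delta$ maps the generators of each ideal into
that ideal. Let $r^{(k)}$ be the tuple $r$ with $r_k$ replaced by
$\delta(r_k)$. Each term in the expansion of $d(r,s)$ contains every $r_k$
and every $s_k$ exactly once. Thus $d$ is additive in each of its $2\ell$
arguments and, as in \cite[Proposition 2.7]{BY}, the Leibniz rule gives
\begin{equation}
\label{leibniz}
\delta\big(d(r,s)\big)
= \sum_{k=1}^\ell \Big( d(r^{(k)},s) + d(r,s^{(k)}) \Big).
\end{equation}
This settles $MD_\ell$. Now let $s = r$, and let $u$ be the tuple $r$ with
$r_k$ replaced by $r_k + \delta(r_k)$. By additivity, the $k$-th summand of
\eqref{leibniz} equals
\[
d(u,u) - d(r,r) - d(r^{(k)},r^{(k)}),
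\]
which lies in $D_\ell(R/C,\tr)$.
\end{proof}

For $\mm \in \maxspec C$, let $\PP(\mm)$ be the largest Poisson ideal
contained in $\mm$. The \emph{symplectic core} of $\mm$ consists of the
maximal ideals $\nn$ with $\PP(\nn) = \PP(\mm)$ \cite{BG}.

\begin{proof}[Proof of Theorem C]
Proposition \ref{stable} with $\delta = \partial_c$, $c \in C$, shows that
both ideals are Poisson. If a Poisson ideal $I$ lies in $\mm$ and $\nn$
belongs to the core of $\mm$, then
$I \subseteq \PP(\mm) = \PP(\nn) \subseteq \nn$. So the zero set of $I$ is
a union of symplectic cores.
\end{proof}

\end{document}
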